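\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Fc}{F_{\mathrm c}}
\newcommand{\Fs}{F_{\mathrm s}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Confinement and convergence to equilibrium in radial\\
Aggregation--Diffusion equations with Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study porous medium diffusion $\Delta\rho^m$ competing with attraction by the Riesz kernel $|x|^{-\lambda}$ in $\R^d$, $d\ge3$. In the diffusion-dominated range $m>1+\lambda/d$ the free energy has a minimiser, which is expected to attract every solution. The difficulty is that the energy does not prevent mass from escaping to infinity. We solve the problem for radial solutions, for all $0<\lambda<d$ and all $m>1+\lambda/d$. No mass escapes, compactly supported solutions stay in a fixed ball, and every solution of finite energy converges strongly to the unique radial stationary state. No moment, boundedness or monotonicity assumption is made on the data. The result covers the kernels more singular than the Newtonian one, to which the method of mass comparison does not apply. The proof is a barrier argument for a weighted primitive of the mass function.
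\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 35K65, 35B40, 35B50, 35R11, 35Q92.

\noindent{\bf Keywords:} aggregation, nonlinear diffusion, Riesz potential, confinement of mass, large-time behaviour.

\section{Introduction}

Aggregation--diffusion equations describe a density that spreads under a local pressure and contracts under its own attraction. They arise in chemotaxis, in swarming and in the theory of self-gravitating gases; see the survey \cite{CCY}. The subject of this paper is the equation
\begin{equation}\label{P}\tag{P}
\partial_t\rho=\Delta\rho^m-\nabla\cdot(\rho\,\nabla K*\rho)\quad\text{in }(0,\infty)\times\R^d,\qquad K(x)=\frac{|x|^{-\lambda}}{\lambda},
\end{equation}
in the diffusion-dominated range
\begin{equation}\label{range}
d\ge3,\qquad 0<\lambda<d,\qquad m>m_c:=1+\frac\lambda d .
\end{equation}
We assume \eqref{range} throughout. The choice $\lambda=d-2$ gives the degenerate Keller--Segel model. Since $m\ne m_c$, a rescaling reduces any positive mass to $1$.

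Formally, \eqref{P} is the Wasserstein gradient flow of the free energy
\[
\E[\rho]=\frac1{m-1}\int\rho^m-\frac12\iint K(x-y)\rho(x)\rho(y).
\]
The stationary theory is well developed. Minimisers exist and are compactly supported \cite{CHMV}. Sufficiently regular stationary states are radially decreasing \cite{CHVY,CHMV}, and uniqueness is studied in \cite{LY,KY,CCH21,CGHMV,DYY}. The minimiser is expected to attract all solutions. However, $K$ vanishes at infinity, so a bound on $\E$ gives no tightness. This is the main obstacle to a proof; see \cite{CCY,Shu1,HMVV}. For radial solutions, and for all the parameters in \eqref{range}, we show that
\begin{enumerate}
\item[i)] the mass is confined uniformly in time,
\item[ii)] $\rho(t)$ converges to the minimiser as $t\to\infty$.
\end{enumerate}

Convergence was proved without symmetry for the logarithmic kernel in the plane in \cite{CHVY}. For a class of weakly attractive kernels, Shu proved convergence on the line \cite{Shu1} and tightness of radial solutions in the plane \cite{Shu2}. The closest work to ours is by Kim and Yao \cite{KY}. They treat the Newtonian kernel and its regularisations in $d\ge3$, and prove exponential convergence of compactly supported radial solutions. Their tool is a comparison principle for the mass function. It needs $\Delta K\le0$, which here means $\lambda\le d-2$.

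When $\lambda>d-2$, a spherical shell pulls the mass inside it outwards. Radial monotonicity need not be preserved either \cite{HMVV}. To our knowledge, neither i) nor ii) was known in this range, even for radial data. Existence of solutions was proved in \cite{Zhang} when $\lambda<d-1$ or $m<2$, and in \cite{HMVV} when $m>2$ and $d-2<\lambda\le d-1$. We construct radial solutions in the whole range \eqref{range}.

\paragraph{Main assumptions and notion of solution.}
Let $\Y$ be the set of radial probability densities in $L^m(\R^d)$. For $\lambda\ge d-1$ the product $\rho\nabla K*\rho$ need not be a function. As in \cite{SS,HMVV}, we therefore use the symmetrised expression
\[
\I[\rho;\zeta]=\frac12\iint\frac{(\zeta(x)-\zeta(y))\cdot(x-y)}{|x-y|^{\lambda+2}}\,\rho(x)\rho(y)\dd x\dd y .
\]
It is finite for $\rho\in\Y$ and Lipschitz $\zeta$. It equals $-\int\rho\,\zeta\cdot\nabla K*\rho$ when $\rho$ is Lipschitz near the support of $\zeta$. We say that $\rho\in\Y$ \emph{has flux} $j\in L^1(\R^d;\R^d)$ if
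\begin{equation}\label{flux}
\int j\cdot\zeta=\int\rho^m\,\nabla\cdot\zeta-\I[\rho;\zeta]\qquad\text{for all }\zeta\in C_c^\infty(\R^d;\R^d).
\end{equation}
By approximation, \eqref{flux} then holds for all bounded Lipschitz $\zeta$. The dissipation is $\D[\rho]=\int|j|^2/\rho$, so that $\|j\|_{L^1}\le\D[\rho]^{1/2}$.

\begin{definition}\label{def}
A \emph{radial weak solution} of \eqref{P} is a narrowly continuous curve $\rho:[0,\infty)\to\Y$ that has a flux $j(t)$ for a.e.\ $t$, with $j\in L^1((0,T)\times\R^d)$ for all $T$ and $\partial_t\rho+\nabla\cdot j=0$ in distributions. It is a \emph{radial energy solution} if, in addition,
\begin{equation}\label{EI}
\E[\rho(t)]+\frac12\int_s^t\D[\rho(\tau)]\dd\tau\le\E[\rho(s)]
\end{equation}
for $s=0$ and a.e.\ $s>0$, and for all $t\ge s$. A \emph{radial stationary state} is an element of $\Y$ with flux zero.
\end{definition}

The factor $\frac12$ makes \eqref{EI} weaker than the usual energy inequality. Uniqueness of solutions is not assumed.

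\paragraph{The mass function and its primitive.}
Let $\sigma=|\mathbb S^{d-1}|$, and let $\Gamma(r)=r^{2-d}/((d-2)\sigma)$ be the Newtonian kernel. For $\rho\in\Y$ we define
\[
M(r)=\int_{B_r}\rho,\qquad S(r)=1-M(r),\qquad U(r)=\int_r^\infty\frac{S(a)}{\sigma a^{d-1}}\dd a .
\]
By Newton's theorem $U=\Gamma-\Gamma*\rho$. We use this function for every $\lambda$, although $\Gamma$ is not the kernel in \eqref{P}. It satisfies
\begin{equation}\label{U}\tag{U}
\partial_tU=\rho^m-F,\qquad\text{where formally}\qquad F(r)=-\int_r^\infty\rho\,(K*\rho)'\dd a .
\end{equation}
Two facts make this equation useful. First, $\rho$ is a second derivative of $U$. Where $U$ touches a barrier, the pressure is thus at most that of the barrier, however concentrated the solution is elsewhere. Second, $F$ is positive, even though the force $(K*\rho)'$ may point outwards. On a barrier of size $L$ the pressure is of order $L^{-dm}$, and $F$ is at least of order $L^{-d-\lambda}$. The second term wins for large $L$ exactly when $m>m_c$. No comparison principle between solutions is needed.

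\paragraph{Precise statement of results.}

\begin{theorem}[Confinement]\label{thm:conf}
Let $\rho$ be a radial weak solution of \eqref{P} with initial datum $\rho_0$.
\begin{enumerate}
\item[(a)] The family $\{\rho(t)\}_{t\ge0}$ is tight, that is, $\sup_{t\ge0}S(t,r)\to0$ as $r\to\infty$.
\item[(b)] If $S(0,r)\le Ar^{-p}$ for some $A,p>0$ and all $r$, then $S(t,r)\le Cr^{-p}$ for all $t$ and $r$, where $C=C(d,\lambda,m,p,A)$.
\item[(c)] There is $L_0=L_0(d,\lambda,m)$ such that, if $\rho_0$ is supported in $\overline{B_L}$ with $L\ge L_0$, then $\rho(t)$ is supported in $\overline{B_{2L}}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

The limits of our solutions are stationary only in the sense of Definition~\ref{def}. The symmetry results of \cite{CHVY,CHMV} require more regularity, so we need the following statement.

\begin{theorem}[Stationary states]\label{thm:stat}
There is exactly one radial stationary state $\rho_\infty$. It is continuous, compactly supported and radially non-increasing, and for some $C_*>0$
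\begin{equation}\label{EL}
\tfrac m{m-1}\,\rho_\infty^{m-1}=(K*\rho_\infty-C_*)_+\quad\text{in }\R^d .
\end{equation}
\end{theorem}

The minimiser of $\E$ found in \cite{CHMV} is a radial stationary state, so it coincides with $\rho_\infty$.

\begin{theorem}[Convergence to equilibrium]\label{thm:conv}
For every $\rho_0\in\Y$ there is a radial energy solution of \eqref{P} with initial datum $\rho_0$. Every radial energy solution satisfies
\[
\lim_{t\to\infty}\big(\|\rho(t)-\rho_\infty\|_{L^1}+\|\rho(t)-\rho_\infty\|_{L^m}\big)=0,\qquad\lim_{t\to\infty}\E[\rho(t)]=\E[\rho_\infty].
\]
\end{theorem}

These results concern radial solutions only, and they give no rate of convergence.

\paragraph{Structure of the paper.}
In Section~\ref{sec:force} we define $F$, bound it from below and derive \eqref{U}. Section~\ref{sec:conf} contains the barrier argument and the proof of Theorem~\ref{thm:conf}. Section~\ref{sec:stat} classifies the stationary states, and Section~\ref{sec:conv} proves convergence. Section~\ref{sec:final} collects some comments. Solutions are constructed in Appendix~\ref{app}.

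\paragraph{Notation.}
A radial function is identified with its profile, and a prime denotes the radial derivative. Constants $c,C>0$ may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. In double integrals, $K\rho\rho$ stands for $K(x-y)\rho(x)\rho(y)$.

\section{An equation for the primitive of the mass}\label{sec:force}

\subsection{The interaction energy}

\begin{lemma}\label{lem:int}
There are $\nu,C>0$ such that, for $\rho\in\Y$ and $\delta>0$,
\begin{equation}\label{HLS}
\E[\rho]\ge\frac{\|\rho\|_{L^m}^m}{2(m-1)}-C,\qquad\iint_{|x-y|<\delta}K\rho\rho\le C\delta^\nu(1+\|\rho\|_{L^m})^2 .
\end{equation}
If $\rho_n\in\Y$ is tight and converges weakly in $L^m$ to $\rho$, then $\iint H\rho_n\rho_n\to\iint H\rho\rho$ for every measurable $H$ with $|H(x,y)|\le CK(x-y)$.
\end{lemma}

\begin{proof}
Let $q_0=2d/(2d-\lambda)$, so that $1<q_0<m_c<2$. The Hardy--Littlewood--Sobolev inequality and interpolation give
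\[
\iint K\rho\rho\le C\|\rho\|_{L^{q_0}}^2\le C\|\rho\|_{L^m}^{m\theta},\qquad\theta=\frac{\lambda}{d(m-1)}<1 .
\]
This proves the first bound. Now take $q_0<q_1<\min\{m,2\}$. By Young's inequality, the second integral is at most $\|K\|_{L^{q_1'/2}(B_\delta)}\|\rho\|_{L^{q_1}}^2$, and $q_1'/2<d/\lambda$.

Finally, $\rho_n\otimes\rho_n$ is tight and bounded in $L^m(\R^{2d})$, so it converges weakly in $L^1$. This handles the region $|x-y|\ge\delta$, and \eqref{HLS} handles the rest.
\end{proof}

\subsection{The sign of the force}

For $|y|<|x|$ we have $x\cdot(x-y)>0$. If also $x\cdot y\le0$, then $x\cdot(x-y)\ge|x|^2$ and $|x-y|\le2|x|$. Hence, for $a<|x|$,
\begin{equation}\label{inner}
\frac1\sigma\int_{\mathbb S^{d-1}}\frac{x}{|x|}\cdot\frac{x-a\omega}{|x-a\omega|^{\lambda+2}}\dd\omega\ge2^{-\lambda-3}|x|^{-\lambda-1}.
\end{equation}
Thus inner mass always pulls inwards. The next lemma shows that the outward pull of outer mass is compensated on average. For $\lambda>d-2$ it is a resolvent form of the radial monotonicity formula of Cabr\'e and Sire \cite{CS}, which is also used in \cite{FLS,CGHMV}.

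\begin{lemma}\label{lem:sign}
There is a functional $Q$ on non-negative radial functions that is non-decreasing, lower semicontinuous under a.e.\ convergence and positive on every $f\ne0$, such that
\begin{equation}\label{sign}
-\int_0^\infty f\,(K*f)'\dd r\ge Q[f]
\end{equation}
for all radial, Lipschitz, compactly supported $f\ge0$.
\end{lemma}

\begin{proof}
Let first $\lambda\le d-2$. The potential of $f\one_{\{|x|>r\}}$ is radial and superharmonic, so it is non-increasing. The potential of $f\one_{B_r}$ is estimated by \eqref{inner}. This gives \eqref{sign} with
\[
Q[f]=c\iint_{|y|<|x|}|x|^{-d-\lambda}f(x)f(y).
\]

Now let $\lambda>d-2$ and $s=(d-\lambda)/2\in(0,1)$. Let $Y_\tau>0$ be the kernel of $(\tau-\Delta)^{-1}$, and set $u_\tau=Y_\tau*f$. Taking Fourier transforms, we see that
\[
K*f=c\int_0^\infty\tau^{-s}u_\tau\dd\tau .
\]
Since $\|\nabla u_\tau\|_{L^\infty}\le C\min\{1,\tau^{-1}\}$, we may differentiate under the integral. The function $u_\tau$ is radial, of class $C^2$ and exponentially decaying. Therefore
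\[
-\int_0^\infty fu_\tau'\dd r=\int_0^\infty\Big(u_\tau''+\frac{d-1}ru_\tau'-\tau u_\tau\Big)u_\tau'\dd r=\frac\tau2u_\tau(0)^2+(d-1)\int_0^\infty\frac{(u_\tau')^2}r\dd r .
\]
We take $Q[f]=\frac c2\int_0^\infty\tau^{1-s}\big(\int Y_\tau f\big)^2\dd\tau$. In both cases, lower semicontinuity is Fatou's lemma.
\end{proof}

\subsection{The balance of forces across a sphere}

Let $\zeta_0(x)=x/(\sigma|x|^d)$ and $\zeta_r=\zeta_0\one_{\{|x|>r\}}$. The field $\zeta_0$ is divergence free away from the origin, and it is Lipschitz on $\{|x|\ge r\}$ for each $r>0$. For $\rho\in\Y$ we define $F=\Fc+\Fs$, where
\[
\Fc(r)=\iint_{|y|<r<|x|}\zeta_0(x)\cdot\frac{x-y}{|x-y|^{\lambda+2}}\,\rho(x)\rho(y),\qquad\Fs(r)=\I\big[\rho\one_{\{|x|>r\}};\zeta_0\big].
\]
The first term is the attraction across $\partial B_r$, and its integrand is positive. The second is the self-attraction of the outer mass. Equivalently,
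\[
F(r)=\frac12\iint H_r\,\rho\rho,\qquad H_r(x,y)=\frac{(\zeta_r(x)-\zeta_r(y))\cdot(x-y)}{|x-y|^{\lambda+2}} .
\]
The radii between $|x|$ and $|y|$ form an interval of length at most $|x-y|$. Hence, for every compact interval $I\subset(0,\infty)$,
\begin{equation}\label{Hr}
\int_I|H_r(x,y)|\dd r\le C_I\,K(x-y).
\end{equation}
In particular $F\in L^1_{loc}(0,\infty)$.

\begin{lemma}\label{lem:F}
For $\rho\in\Y$ and $r>0$,
\begin{equation}\label{lower}
\Fc(r)\ge\underline F(r):=c_0\,M(r)\int_{|x|>r}|x|^{-d-\lambda}\rho,\qquad\Fs(r)\ge Q\big[\rho\one_{\{|x|>r\}}\big]\ge0,
\end{equation}
with $c_0=2^{-\lambda-3}/\sigma$. If $\rho$ has flux $j$, then
\begin{equation}\label{balance}
\rho(r)^m-F(r)=T(r):=\int_{|x|>r}j\cdot\zeta_0\qquad\text{for a.e.\ }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{inner}. For the second, approximate $\rho\one_{\{|x|>r\}}$, in $L^1\cap L^m$ and a.e., by smooth radial $f\ge0$ with compact support in $\{|x|>r/2\}$. For such $f$, the quantity $\I[f;\zeta_0]$ is the left-hand side of \eqref{sign}. It passes to the limit by the Hardy--Littlewood--Sobolev inequality.

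Let $\eta$ be bounded, with compact support in $(0,\infty)$. The field
\[
\zeta^\eta(x)=\int_0^\infty\eta(r)\zeta_r(x)\dd r=\zeta_0(x)\int_0^{|x|}\eta(r)\dd r
\]
is bounded and Lipschitz, and $\nabla\cdot\zeta^\eta=\eta(|x|)/(\sigma|x|^{d-1})$. By \eqref{Hr} and Fubini's theorem,
\begin{equation}\label{Ieta}
\I[\rho;\zeta^\eta]=\int_0^\infty\eta F\dd r .
\end{equation}
Thus \eqref{flux} with $\zeta=\zeta^\eta$ reads $\int\eta T=\int\eta(\rho^m-F)$.
\end{proof}

Notice that $T$ is continuous and that $|T(r)|\le\|j\|_{L^1}/(\sigma r^{d-1})$. Moreover $U(r)=\int\phi_r\rho$, where $\phi_r(x)=(\Gamma(r)-\Gamma(|x|))_+$ is bounded and Lipschitz, with $\nabla\phi_r=\zeta_r$. Testing the continuity equation with $\phi_r$, we find that every radial weak solution satisfies
\begin{equation}\label{Ut}
U(t,\cdot)=U(0,\cdot)+\int_0^tT(\tau,\cdot)\dd\tau .
\end{equation}
For each $L>0$ this is a Bochner integral in $C_0([L,\infty))$. Together, \eqref{balance} and \eqref{Ut} are the precise form of \eqref{U}.

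\section{Confinement of the mass}\label{sec:conf}

We first express $\underline F$ in terms of quantities that are known at a contact point. Let
\[
J(r)=\int_{|x|>r}\Gamma\rho=S(r)\Gamma(r)-U(r),\qquad q=\frac{d+\lambda}{d-2}>1 .
\]
Since $\Gamma^q$ is a multiple of $|x|^{-d-\lambda}$, H\"older's inequality gives a constant $c_1=c_1(d,\lambda)>0$ such that
\begin{equation}\label{holder}
\underline F\ge c_1\,M\,S^{1-q}J^q\qquad\text{wherever }S>0 .
\end{equation}

Let $\bar\rho\ge0$ be a continuous radial function of mass at most $1$. We define $\bar M$, $\bar S=1-\bar M$, $\bar U$ and $\bar J$ by the same formulas as for $\rho$. The identity $\bar J=\bar S\Gamma-\bar U$ still holds. The missing mass may be thought of as lying at infinity.

\begin{proposition}[Barriers]\label{prop:bar}
Assume that $\bar\rho=0$ in $B_L$ for some $L>0$, and that
\begin{equation}\label{barcond}
\bar\rho^{\,m}\le c_1\,\bar M\,\bar S^{1-q}\,(\bar J/2)^q\qquad\text{wherever }\bar\rho>0 .
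\end{equation}
If a radial weak solution satisfies $U(0,\cdot)\le\bar U$, then $U(t,\cdot)\le\bar U$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $w=U-\bar U$. It is $C^1$ in $r$, it tends to zero as $r\to\infty$, and
\[
\sigma r^{d-1}\,w'=M-\bar M .
\]
In particular $w$ is non-decreasing on $(0,L]$. By \eqref{Ut}, the function
\[
\delta(t)=\sup_{r>0}w(t,r)_+=\sup_{r\ge L}w(t,r)_+
\]
is locally absolutely continuous, and $\delta(0)=0$. We will show that $\dot\delta\le C\delta$ a.e. Gronwall's lemma then concludes the proof.

We have $\dot\delta=0$ a.e.\ on $\{\delta=0\}$. Fix a time $t$ at which $\delta>0$, $\delta$ is differentiable, \eqref{balance} holds, and $w$ is differentiable in $C_0([L,\infty))$ with derivative $T$. Let $r_0\ge L$ be a maximum point of $w(t,\cdot)$. The function $\tau\mapsto\delta(\tau)-w(\tau,r_0)$ has a minimum at $t$, so $\dot\delta=T(r_0)$.

\textbf{Step 1. First-order conditions.} Since $w'(r_0)=0$ and $w(r_0)=\delta$,
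\begin{equation}\label{contact}
M=\bar M,\qquad S=\bar S,\qquad J=\bar J-\delta\qquad\text{at }r_0 .
\end{equation}

\textbf{Step 2. Second-order condition.} Suppose that $\rho>\bar\rho$ a.e.\ on some interval $(r_0,r_0+h)$. Then $M>\bar M$ there, and $w$ is strictly increasing. This contradicts the choice of $r_0$. Hence there are radii $r_n\downarrow r_0$ at which \eqref{balance} holds and $\rho\le\bar\rho$. By \eqref{lower}, $T(r_n)\le\bar\rho(r_n)^m-\underline F(r_n)$. All three functions are continuous, so
\[
\dot\delta\le\bar\rho(r_0)^m-\underline F(r_0).
\]

\textbf{Step 3. Conclusion.} If $\bar\rho(r_0)=0$, then $\dot\delta\le0$. Assume that $\bar\rho(r_0)>0$. If $\delta\le\bar J(r_0)/2$, then \eqref{holder}, \eqref{contact} and \eqref{barcond} give $\dot\delta\le0$. Otherwise we use $\bar J\le\bar S\,\Gamma(L)$ in \eqref{barcond}, and obtain
\[
\dot\delta\le\bar\rho(r_0)^m\le C\bar J(r_0)\le2C\delta,
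\]
with $C=c_1\Gamma(L)^{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
Let $g$ be a continuous radial probability density that vanishes in $B_1$, with associated functions $M_g,S_g,J_g$. For $0\le\ee\le\frac12$ we take
\[
\bar\rho(x)=(1-\ee)L^{-d}g(x/L).
\]
Then $\bar M=(1-\ee)M_g$, $\bar S=\ee+(1-\ee)S_g$ and $\bar J=(1-\ee)L^{2-d}J_g$, where the right-hand sides are evaluated at $r/L$. Suppose that
\begin{equation}\label{gcond}
g^m\le C\,M_g\,(\ee+S_g)^{1-q}J_g^q\qquad\text{wherever }g>0 .
\end{equation}
The two sides of \eqref{barcond} scale as $L^{-dm}$ and $L^{-d-\lambda}$. Since $dm>d+\lambda$, condition \eqref{barcond} holds for all $L\ge L_0$, where $L_0$ depends only on $d,\lambda,m$ and $C$.

If moreover $S(0,\cdot)\le\bar S$, then $U(0,\cdot)\le\bar U$, and Proposition~\ref{prop:bar} yields
\[
S(t,2r)\big(\Gamma(r)-\Gamma(2r)\big)\le U(t,r)\le\bar U(r)\le\bar S(r)\Gamma(r).
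\]
As $d\ge3$, we deduce that
\begin{equation}\label{tail}
S(t,2r)\le2\bar S(r).
\end{equation}

It remains to choose $g$. Let $\beta=1/(m-1)$, so that $\beta m=\beta+1$. For $p>0$, let $g$ be the normalisation of $(r-1)_+^\beta\,r^{-\beta-d-p}$. For $r\ge1$,
\[
g^m\asymp(1-r^{-1})^{\beta+1}r^{-(d+p)m},\quad M_g\asymp(1-r^{-1})^{\beta+1},\quad S_g\asymp r^{-p},\quad J_g\asymp r^{2-d-p}.
\]

(a) Take $p$ so small that $(d+p)m\ge d+\lambda+pq$. Then $g^m\le CM_gJ_g^q$, so \eqref{gcond} holds uniformly in $\ee$. Let $L\ge L_0$ be so large that $\ee:=S(0,L)\le\frac12$. We have $\bar S=1$ on $(0,L]$ and $\bar S\ge\ee$ everywhere, so $S(0,\cdot)\le\bar S$. By \eqref{tail},
\begin{equation}\label{tight}
S(t,2r)\le2S(0,L)+C(L/r)^p\qquad\text{for all }t\ge0,\ r>0 .
\end{equation}
Letting $r\to\infty$ and then $L\to\infty$ proves tightness.

(b) Take the given $p$ and $\ee=0$. The right-hand side of \eqref{gcond} is comparable to $M_g\,r^{-d-\lambda-p}$, and $(d+p)m>d+\lambda+p$. So \eqref{gcond} holds. Since $\bar S\asymp(L/r)^p$ for $r\ge L$, we have $S(0,\cdot)\le\bar S$ when $L$ is large. Now apply \eqref{tail}.

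(c) Take $\ee=0$, and let $g$ be the normalisation of $((r-1)(2-r))_+^\beta$. On $(1,2)$ we have $M_g\asymp(r-1)^{\beta+1}$ and $S_g\asymp J_g\asymp(2-r)^{\beta+1}$, so \eqref{gcond} holds. If $\rho_0$ is supported in $\overline{B_L}$, then $S(0,\cdot)\le\bar S$. Hence $U(t,2L)\le\bar U(2L)=0$, which is the claim.
\end{proof}

\section{Classification of radial stationary states}\label{sec:stat}

In this section $\rho$ is a radial stationary state. We set $u=K*\rho$ and $R=\sup\{r:S(r)>0\}\in(0,\infty]$. By Lemma~\ref{lem:F},
\begin{equation}\label{steady}
\rho^m=\Fc+\Fs\qquad\text{a.e.\ in }(0,\infty).
\end{equation}
For $r<r_1<R$ we have $\Fs(r)\ge Q[\rho\one_{\{|x|>r_1\}}]>0$. Therefore
\begin{equation}\label{pos}
\rho\text{ is bounded away from zero in }B_{r_1},\text{ for every }r_1<R .
\end{equation}

\subsection{Regularity}

Fix a unit vector $e$ and let $G(a,b)=\int_{\mathbb S^{d-1}}K(be-a\omega)\dd\omega$. This function is symmetric, and $(K*f)(b)=\int_0^\infty G(a,b)f(a)a^{d-1}\dd a$ for radial $f$. Thus
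\[
\Fc(r)=\iint_{a<r<b}k(a,b)\rho(a)\rho(b)\dd a\dd b,\qquad k(a,b)=-a^{d-1}\partial_bG(a,b)>0 .
\]
Choose $\gamma\in(0,1)$ with $\gamma\le d-\lambda$ and $m(1+\gamma)>2$. If $d-\lambda<1$, then $\gamma=d-\lambda$ works by \eqref{range}. Otherwise any $\gamma$ close to $1$ works. For $a<b$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{kbound}
k+|(\partial_a+\partial_b)k|\le C(b-a)^{\gamma-2}.
\end{equation}
To see this, write $\ell^2=|be-a\omega|^2=(b-a)^2+ab|e-\omega|^2$. Then $|\partial_b\ell^2|\le2\ell$, while $(\partial_a+\partial_b)\ell^2$ and $(\partial_a+\partial_b)\partial_b\ell^2$ are $O(\ell^2)$. So the left-hand side of \eqref{kbound} is at most
\[
C\int_{\mathbb S^{d-1}}\ell^{-\lambda-1}\dd\omega\le C\int_{\mathbb S^{d-1}}\ell^{\gamma-d-1}\dd\omega\le C(b-a)^{\gamma-2}.
\]

\begin{proposition}\label{prop:reg}
We have $R<\infty$. The density $\rho$ is continuous in $\R^d$, is locally Lipschitz in $B_R$, and satisfies \eqref{EL} for some $C_*>0$. Identity \eqref{steady} holds at every $r>0$.
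\end{proposition}

\begin{proof}
Let $I\subset(0,\infty)$ be a compact interval. Take $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ near $I$. Set $f=\chi\rho$ and
\[
F_\chi(r)=\iint_{a<r<b}k(a,b)f(a)f(b)\dd a\dd b .
\]
For $r\in I$, the difference $\Fc-F_\chi$ involves only pairs of points at a fixed positive distance. Also $|\Fs(r)|\le Cr^{-d}\iint K\rho\rho$. Hence $F-F_\chi$ is bounded on $I$. Its increment between $r$ and $r+h$ is at most $C\int_{r<|x|<r+h}\rho\,(1+u)$. So $F-F_\chi$ is Lipschitz on $I$ as soon as $\rho$ is bounded near $I$.

\textbf{Step 1. $\rho\in L^\infty_{loc}(0,\infty)$.} For $a<r<b$ we have $(b-a)^{\gamma-2}\le(r-a)^{\gamma/2-1}(b-r)^{\gamma/2-1}$. By \eqref{steady} and \eqref{kbound},
\[
\rho(r)^{m/2}\le C+C\int|r-a|^{\gamma/2-1}f(a)\dd a\qquad\text{for a.e.\ }r\in I .
\]
By Young's inequality, $\rho\in L^{1/\theta}_{loc}$ implies $\rho\in L^{1/\theta'}_{loc}$ for every $\theta'\ge0$ with $\theta'>(2\theta-\gamma)/m$. For $0\le\theta\le1/m$,
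\[
\theta-\frac{2\theta-\gamma}m\ge\frac1m\min\Big\{\gamma,\ 1+\gamma-\frac2m\Big\}>0 .
\]
Starting from $\theta=1/m$, we reach $\theta'=0$ in finitely many steps.

\textbf{Step 2. $\rho$ is continuous in $(0,\infty)$ and locally Lipschitz in $(0,R)$.} Assume that $f\in C^\alpha$, where $0\le\alpha<1$ and $\alpha+\gamma\ne1$. For $\alpha=0$ we only mean that $f$ is bounded. We claim that
\begin{equation}\label{gain}
|F_\chi(r_0+h)-F_\chi(r_0)|\le C(h^{\alpha+\gamma}+h).
\end{equation}
Let $\tilde\chi\in C_c^\infty(0,\infty)$ equal $1$ on the support of $\chi$, and let $\tilde k(a,b)=k(a,b)\tilde\chi(a)\tilde\chi(b)$. Then
\[
F_\chi(r)=f(r_0)^2\iint_{v,z>0}\tilde k(r-v,r+z)\dd v\dd z+\iint_{a<r<b}\tilde k(a,b)\big(f(a)f(b)-f(r_0)^2\big)\dd a\dd b .
\]
The first term is Lipschitz in $r$, by \eqref{kbound}. The increment of the second involves only pairs for which $(a,b)$ contains exactly one of the points $r_0$ and $r_0+h$. For fixed $l=b-a$, these values of $a$ have measure at most $2\min\{h,l\}$. For them, $|f(a)f(b)-f(r_0)^2|\le C(h+l)^\alpha$. The increment is therefore at most
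\[
C\int_0^C\min\{h,l\}\,(h+l)^\alpha\,l^{\gamma-2}\dd l\le C(h^{\alpha+\gamma}+h),
\]
which proves \eqref{gain}.

The case $\alpha=0$ shows that $F$ is locally $C^\gamma$. So $\rho$ has a continuous representative on $(0,\infty)$, for which \eqref{steady} holds everywhere. In $(0,R)$, by \eqref{pos}, $\rho$ has the same local regularity as $\rho^m=F$. Finitely many applications of \eqref{gain} give the Lipschitz bound.

\textbf{Step 3. The Euler--Lagrange equation.} By Step 2, \eqref{flux} gives $(\rho^m)'=\rho\,u'$ in $(0,R)$. Hence, for some constant $C_*$,
\begin{equation}\label{EL0}
\tfrac m{m-1}\rho^{m-1}=u-C_*\qquad\text{in }(0,R).
\end{equation}
Suppose that $R=\infty$. Since $u\in L^{2d/\lambda}(\R^d)$, we have $\inf u=0$, so $C_*\le0$. Then $\rho^{m-1}\ge cu\ge c|x|^{-\lambda}$ for large $|x|$. This contradicts $\rho\in L^1$, because $\lambda/(m-1)<d$. Thus $R<\infty$. By continuity $\rho(R)=0$ and $C_*=u(R)>0$. By \eqref{inner}, $u$ is decreasing on $[R,\infty)$, and \eqref{EL} follows.

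\textbf{Step 4. The origin.} By \eqref{EL} and Young's inequality, $\rho\in L^{1/\theta}(\R^d)$ implies $\rho\in L^{1/\theta'}(\R^d)$ for every $\theta'\in[0,1]$ with $\theta'>(\theta-1+\lambda/d)/(m-1)$. For $0\le\theta\le1$,
\[
\theta-\frac{\theta-1+\lambda/d}{m-1}\ge\frac{\min\{1-\lambda/d,\ m-m_c\}}{m-1}>0 .
\]
So $\rho$ is bounded, and $u$ and $\rho$ are H\"older continuous. Convolution with $K$ improves local H\"older regularity by any amount less than $d-\lambda$ (see \cite[Chapter V]{Stein}). By \eqref{EL0} and \eqref{pos}, $\rho$ inherits each improvement in $B_R$. Hence it is locally Lipschitz there.
\end{proof}

\subsection{Monotonicity}

We test the stationary equation by moving every non-central bump of $\rho$ inwards at constant volume. This is a radial version of the continuous Steiner symmetrisation used in \cite{CHVY}; see also \cite{Shu1,Shu2}. Lemma~\ref{lem:sign} controls the interaction among the moving bumps.

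\begin{proposition}\label{prop:mono}
The density $\rho$ is radially non-increasing.
\end{proposition}

\begin{proof}
Let $\rho_\flat(r)=\min_{[0,r]}\rho$ and $h=\rho-\rho_\flat\ge0$. Both functions are locally Lipschitz in $B_R$. Suppose that $h\not\equiv0$.

Since $\rho>0$ on $[0,R)$ and $\rho(R)=0$, there are radii $r_1\in(R/2,R)$, arbitrarily close to $R$, with $h(r_1)=0$. Write $h=h_1+h_2$, where $h_1=h\one_{B_{r_1}}$. Then $h_1$ is Lipschitz.

On each component $(a,b)$ of $\{h_1>0\}$, the function $\rho_\flat$ is a constant $\eta$, and $\rho(a)=\rho(b)=\eta$. By \eqref{EL0},
\[
\int_a^bh_1u'\dd r=\frac m{m-1}\int_a^b(\rho-\eta)(\rho^{m-1})'\dd r=0 .
\]
Adding over the components, we obtain
\begin{equation}\label{three}
0=\int_0^{r_1}h_1(K*h_1)'\dd r+\int_0^{r_1}h_1(K*\rho_\flat)'\dd r+\int_0^{r_1}h_1(K*h_2)'\dd r .
\end{equation}

The first term is non-positive, by Lemma~\ref{lem:sign}. The function $K*\rho_\flat$ is strictly decreasing, because $\rho_\flat$ is a superposition of indicators of centred balls. So the second term is at most $-c<0$, uniformly for $r_1$ close to $R$.

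In the third term, the integral over $(0,R/2)$ tends to zero as $r_1\to R$, since $h_2\to0$ in $L^1$ and its support is far from $B_{R/2}$. For the rest we use homogeneity. It gives $a\partial_aG+b\partial_bG=-\lambda G<0$, so $\partial_aG\le b\,a^{-d}k$ for $a<b$. Hence
\[
\int_{R/2}^{r_1}h_1(K*h_2)'\dd a\le\iint_{R/2<a<r_1<b<R}\Big(\frac ba\Big)^dk(a,b)\rho(a)\rho(b)\le2^d\Fc(r_1)\le2^d\rho(r_1)^m .
\]
The right-hand side tends to zero as $r_1\to R$. This contradicts \eqref{three}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:uniq}
There is at most one continuous, compactly supported, radially non-increasing probability density that satisfies \eqref{EL} for some $C_*>0$.
\end{proposition}

\begin{proof}
\textbf{Case 1. $m\ge2$.} By \cite[Theorem 1.1]{DYY}, for $m\ge2$ there is at most one bounded steady state of mass one, up to translation. The theorem holds for a class of attractive kernels that contains $-K$ for all $0<\lambda<d$. See also \cite[Section 2]{HMVV}.

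\textbf{Case 2. $m<2$ and $\lambda>d-2$.} Let $s=(d-\lambda)/2\in(0,1)$. We use the following result of \cite{CGHMV}. If $1\le p<\frac{d+2s}{d-2s}$ and $A,C_*>0$, then
\[
(-\Delta)^su=A(u-C_*)_+^p\quad\text{in }\R^d
\]
has exactly one positive, radially decreasing solution in $\dot H^s\cap L^\infty$ that vanishes at infinity.

By \eqref{EL}, $u=K*\rho$ is such a solution. Here $p=1/(m-1)\in(1,d/\lambda)$, and $A$ depends only on $d,\lambda,m$. The scaling $u\mapsto\mu u(\mu^{(p-1)/2s}x)$ multiplies $C_*$ by $\mu$ and the mass by $\mu^{(d-p\lambda)/2s}$. The last exponent is not zero, so the mass determines $C_*$, and hence $u$.

\textbf{Case 3. $\lambda\le d-2$.} We use mass comparison, in the spirit of \cite{LY,KY}. Now $K*\rho\in C^1$, and $\Lambda=-\Delta K$ is either a positive multiple of $\delta_0$ or a positive, radially decreasing function. We have
\[
-\sigma r^{d-1}(K*\rho)'(r)=\int\rho\,(\Lambda*\one_{B_r})>0,
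\]
and $\Lambda*\one_{B_r}$ is radially non-increasing. So a pointwise larger mass function produces a pointwise larger inward force.

Let $\rho_1,\rho_2$ be two solutions, with mass functions $M_i$ and support radii $R_i$. The inequality
\[
M_1(r)\ge M_2(ar)\qquad\text{for all }r>0
\]
holds for small $a>0$. Let $a$ be the largest number in $(0,1]$ for which it holds, and suppose that $a<1$. Set $\tilde\rho(x)=a^d\rho_2(ax)$, whose support has radius $R_2/a\ge R_1$. On $(0,R_1)$,
\[
-\tfrac m{m-1}(\rho_1^{m-1})'=-(K*\rho_1)'\ge-(K*\tilde\rho)'>-a^{d(m-1)-\lambda}(K*\tilde\rho)'=-\tfrac m{m-1}(\tilde\rho^{\,m-1})' .
\]
So $\rho_1^{m-1}-\tilde\rho^{\,m-1}$ is strictly decreasing on $[0,R_1]$, and it is non-positive beyond $R_1$. Since the masses are equal, it is positive at $0$ and negative at $R_1$.

It follows that the ratio $M_1(r)/M_2(ar)$, extended by continuity to $r=0$, exceeds $1$ on $[0,R_1]$. Also $M_1=1$ on $[R_1,\infty)$. So $a$ can be increased, which is a contradiction. Thus $M_1\ge M_2$, and by symmetry $M_1=M_2$.
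\end{proof}

Propositions~\ref{prop:reg}, \ref{prop:mono} and \ref{prop:uniq} prove Theorem~\ref{thm:stat}, except for the existence of $\rho_\infty$. This is obtained in the next section.

\section{Convergence to equilibrium}\label{sec:conv}

The balance of forces also provides strong compactness.

\begin{lemma}\label{lem:comp}
Let $\rho_n\in\Y$ be tight and converge weakly in $L^m$ to $\rho$. Assume that the $\rho_n$ have fluxes $j_n$ that are bounded in $L^1$. Then $\rho_n\to\rho$ strongly in $L^1\cap L^m$.
\end{lemma}

\begin{proof}
Let $F_n$ and $T_n$ be the functions in \eqref{balance} associated with $\rho_n$. Let $F$ be the force function of $\rho$.

\textbf{Step 1. Annuli.} Let $I\subset(0,\infty)$ be a compact interval. By \eqref{Hr} and \eqref{HLS}, the region $|x-y|<\delta$ contributes $O(\delta^\nu)$ to $F_n$ and $F$ in $L^1(I)$. The remaining part of $F_n$ is bounded on $I$ and converges for each $r$, by Lemma~\ref{lem:int}. So $F_n\to F$ in $L^1(I)$. The functions $T_n$ are bounded in $W^{1,1}(I)$. Therefore $\rho_n^m=F_n+T_n$ is precompact in $L^1(I)$, and $\rho_n\to\rho$ in $L^m_{loc}(\R^d\setminus\{0\})$.

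\textbf{Step 2. The origin.} Take $\zeta(x)=x\chi(x/\delta)$ in \eqref{flux}, where $\chi$ is a cut-off equal to $1$ in $B_1$ and supported in $B_2$. This gives
\[
d\int_{B_\delta}\rho_n^m\le C\int_{B_{2\delta}\setminus B_\delta}\rho_n^m+C\iint_{|x|<2\delta}K\rho_n\rho_n+C\delta .
\]
By Step 1 and Lemma~\ref{lem:int}, the right-hand side tends to zero when $n\to\infty$ and then $\delta\to0$.

\textbf{Step 3. Infinity.} Given $\ee>0$, we have $|T_n|\le\ee^m/2$ on $(L,\infty)$ for all $n$, provided that $L$ is large. There, $\rho_n>\ee$ implies $\rho_n^m\le2F_n$. Since $F_n\ge0$,
\[
\int_{|x|>L}\rho_n^m\le\ee^{m-1}+2\int_L^\infty F_n(r)\,\sigma r^{d-1}\dd r .
\]
Apply \eqref{Ieta} with $\eta=\sigma r^{d-1}\one_{(L,L')}$. The field $\zeta^\eta$ vanishes in $B_L$, and its Lipschitz constant is bounded in terms of $d$ only. Letting $L'\to\infty$, we bound the last integral by $C\iint_{|x|>L}K\rho_n\rho_n$. This tends to zero when $n\to\infty$ and then $L\to\infty$.

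The three steps give convergence in $L^m$. Convergence in $L^1$ follows by tightness.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:stat} and \ref{thm:conv}]
Radial energy solutions exist by Appendix~\ref{app}. Let $\rho$ be one of them. By \eqref{EI} and \eqref{HLS}, $\rho(t)$ is bounded in $L^m$ and $\int_0^\infty\D[\rho(t)]\dd t<\infty$. By Theorem~\ref{thm:conf}, it is tight.

Let $t_n\to\infty$. Choose $s_n\in(t_n-1,t_n)$ such that \eqref{EI} holds with $s=s_n$ and $\D[\rho(s_n)]\to0$. By Lemma~\ref{lem:comp}, every subsequence of $\rho(s_n)$ has a further subsequence that converges in $L^1\cap L^m$. Passing to the limit in \eqref{flux}, we see that the limit is a radial stationary state. This completes the proof of Theorem~\ref{thm:stat}. It also shows that $\rho(s_n)\to\rho_\infty$ in $L^1\cap L^m$, and hence that $\E[\rho(s_n)]\to\E[\rho_\infty]$.

For $\varphi\in C_c^\infty(\R^d)$,
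\[
\Big|\int\varphi\,\big(\rho(t_n)-\rho(s_n)\big)\Big|\le\|\nabla\varphi\|_{L^\infty}\int_{t_n-1}^{t_n}\D[\rho(t)]^{1/2}\dd t\to0 .
\]
So $\rho(t_n)\to\rho_\infty$ weakly in $L^m$, and the interaction energies converge by Lemma~\ref{lem:int}. Since $\E[\rho(t_n)]\le\E[\rho(s_n)]$, we deduce that $\limsup\|\rho(t_n)\|_{L^m}\le\|\rho_\infty\|_{L^m}$. Hence the convergence is strong in $L^m$. By tightness it is strong in $L^1$, and the energies converge as well.
\end{proof}

\section{Final comments}\label{sec:final}

\begin{enumerate}
\item By Theorem~\ref{thm:conf}(b), if $\rho_0$ has a finite moment of order $p>1$, then the convergence also holds in every Wasserstein distance of order less than $p$.

\item The condition $m>m_c$ is needed. For $m=m_c$, stationary states exist for only one value of the mass \cite{CCH17}.

\item For compactly supported data and $\lambda=d-2$, the convergence is exponential \cite{KY}. Our argument uses compactness, and we do not know the rate when $\lambda>d-2$.

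\item We do not treat non-radial solutions. Symmetry enters the confinement proof at two points. It turns a bound for the mean density on a sphere into a bound for the pressure, and it gives the sign in Lemma~\ref{lem:sign}.
\end{enumerate}

\appendix
\section{Existence of radial energy solutions}\label{app}

We use the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}, restricted to $\Y$. For its standard properties see \cite{AGS} and \cite[Chapter 8]{San}. The only additional ingredient is Lemma~\ref{lem:comp}.

\textbf{Step 1. The scheme.} Assume first that $\rho_0$ has a finite second moment. Given $\tau>0$, set $\rho^0=\rho_0$ and let $\rho^k$ minimise
\[
\E[\rho]+\frac1{2\tau}W_2^2(\rho,\rho^{k-1})
\]
over the elements of $\Y$ with finite second moment. Minimising sequences are tight and bounded in $L^m$, so a minimiser exists by Lemma~\ref{lem:int}.

Let $\mathsf t_k$ be the optimal map from $\rho^k$ to $\rho^{k-1}$. It commutes with rotations. Perturbing $\rho^k$ along radial vector fields gives \eqref{flux} for such fields, with
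\[
j^k=\rho^k\,(\mathrm{id}-\mathsf t_k)/\tau .
\]
Averaging over rotations extends this to all fields. Therefore $\D[\rho^k]=W_2^2(\rho^k,\rho^{k-1})/\tau^2$, and
\[
\E[\rho^k]+\frac\tau2\D[\rho^k]\le\E[\rho^{k-1}].
\]

\textbf{Step 2. Passing to the limit.} Let $\rho_\tau$ and $j_\tau$ be the piecewise constant interpolations. By \eqref{HLS}, $\rho_\tau$ is bounded in $L^\infty(0,\infty;L^m)$ and $\int_0^\infty\D[\rho_\tau]\dd t\le C$. The usual estimates give a sequence $\tau\to0$ with the following properties. For every $t$, the densities $\rho_\tau(t)$ are tight and converge weakly to $\rho(t)$, and the curve $\rho$ is narrowly continuous. The fluxes $j_\tau$ converge weakly to some $j$, and $\partial_t\rho+\nabla\cdot j=0$. On every time interval, $\iint|j|^2/\rho$ is at most the lower limit of $\iint|j_\tau|^2/\rho_\tau$.

By Lemma~\ref{lem:comp}, for every $t$ and $N$,
\[
\one_{\{\D[\rho_\tau(t)]\le N\}}\,\|\rho_\tau(t)-\rho(t)\|_{L^m}\to0 .
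\]
The set of times where $\D[\rho_\tau(t)]>N$ has measure at most $C/N$. So $\|\rho_\tau(t)-\rho(t)\|_{L^m}\to0$ locally in measure, and for a.e.\ $t$ along a subsequence. We can now pass to the limit in \eqref{flux}, tested against functions of time. This shows that $j(t)$ is the flux of $\rho(t)$ for a.e.\ $t$. Inequality \eqref{EI} follows from its discrete version, because the energy converges at $s=0$ and at a.e.\ $s$, and is lower semicontinuous at every $t$.

\textbf{Step 3. General data.} For $\rho_0\in\Y$, let $\rho_{0,n}$ be the normalised restriction of $\rho_0$ to $B_n$. Then $\E[\rho_{0,n}]\to\E[\rho_0]$, and the tail of $\rho_{0,n}$ is at most that of $\rho_0$. By \eqref{tight}, the corresponding solutions are tight, uniformly in $n$ and $t$. By \eqref{EI}, they are bounded in $L^m$ and their total dissipation is bounded. In particular they are narrowly equicontinuous in time. We conclude by repeating Step 2. \qed

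\end{document}
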